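\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Orders, matrices, and automorphisms]{Orders of elements, irreducible
matrices, and random surface and free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Rivin's theorem that a long random product of
generators of $\SL(d,\Z)$, $\GL(d,\Z)$ or $\Sp(d,\Z)$ has irreducible
characteristic polynomial, that a random mapping class is pseudo-Anosov, and
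that a random automorphism of a free group is strongly irreducible. The proof
asks only whether one fixed prime $\ell$ divides the order of the matrix
modulo $p$. This treats the three groups, and all powers of the matrix, at
once, and it replaces the enumeration of matrices by characteristic polynomial
with the theorems of Cauchy and Lagrange. We also recover Rivin's results on
Galois groups, without Weil's estimate for curves.
\end{abstract}

\maketitle

\section*{Introduction}

I.~Rivin \cite{rivin06,rivin08} showed that a random word in the generators of
the integral special linear or symplectic group almost certainly has
irreducible characteristic polynomial. Following a suggestion of I.~Kapovich,
he used the action on homology to conclude that random mapping classes are
pseudo-Anosov and that random free group automorphisms are strongly
irreducible.\footnote{J.~Maher \cite{maher} obtained the result on mapping
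classes independently, and for many subgroups as well. His proof, like later
geometric ones such as \cite{mahertiozzo}, rests on the hyperbolicity of the
curve complex.} Here we derive these results from two observations. For a
suitable prime $\ell$ and all primes $p$ in a suitable arithmetic progression:
\begin{enumerate}
\item at least one matrix in $\ell$ has order divisible by $\ell$ modulo $p$;
\item every positive power of such a matrix has irreducible characteristic
polynomial over $\Q$.
\end{enumerate}
Each takes a few lines to prove. We then combine many primes $p$, as Rivin does.

The saving is in the work done at a single prime. Rivin's proof, and the sieve
proofs in \cite{kowalski,lubotzkymeiri}, rely on the Borel--Chavdarov estimate
\cite{chavdarov} for the number of symplectic matrices with a given
characteristic polynomial, which comes from the theory of algebraic groups,
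and on a count of irreducible reciprocal polynomials. (The treatment in
\cite{jkz} uses maximal tori and Weyl groups instead.) Rivin then needs point
counts on subvarieties to check the Casson--Bleiler conditions for mapping
classes, and a Galois group, computed by means of Weil's estimate, to control
powers in the linear case. All of these steps are replaced by (1) and (2).
Besides textbook algebra, our proof for matrices uses only Dirichlet's theorem
on primes in progressions and the Perron--Frobenius theorem. Like
\cite{rivin06}, and unlike the sieve proofs, it gives no rate of convergence.

The ingredients have a history. Matrices whose order is divisible by a
primitive prime divisor of $p^d-1$ serve as witnesses of irreducibility in the
recognition algorithms of Neumann, Niemeyer and Praeger \cite{neumannpraeger,
niemeyerpraeger}. Those papers, and \cite{iks}, contain much sharper counts than
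ours. Controlling the power of $\ell$ in a group order by a congruence on $p$
modulo $\ell^2$ is Minkowski's device for bounding finite groups of rational
matrices, and the passage from one prime to many is van der Waerden's. What I
have not seen elsewhere is their combination in this problem: once $\ell$ is
fixed first and $p$ is chosen afterwards, a count valid in \emph{every} finite
group is good enough.

The paper is arranged as follows. Section \ref{groups} contains that count,
and Section \ref{matrices} proves (1) and (2). In Section \ref{products} we
prove the equidistribution of random products and finish the proof of the main
result, Theorem \ref{main}. Section \ref{strong}, which is not used in the
applications, finds the Galois group in the linear case. Sections \ref{mcg}
and \ref{free} deal with surfaces and free groups. The Appendix gives an
independent short proof of Rivin's theorem on polynomials with one prescribed
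coefficient. We do not revisit the other estimates by height in \cite{rivin06}.

\section{Generalities on finite groups}
\label{groups}

Let $\ell$ be a prime. An element of a finite group is called
\emph{$\ell$-singular} if its order is divisible by $\ell$. The next lemma is a
consequence of Frobenius' theorem on the solutions of $g^m=1$, but it is just as
quick to prove it directly.

\begin{lemma}
\label{count}
If $|G|=\ell m$ with $\ell\nmid m$, then at least $|G|/\ell$ elements of $G$ are
$\ell$-singular.
\end{lemma}

\begin{proof}
By Cauchy's theorem $G$ has an element $x$ of order $\ell$. Let $C$ be its
centralizer. The order of $C/\langle x\rangle$ divides $m$, so
$g^m\in\langle x\rangle$ for all $g\in C$. Since $(gx^i)^m=g^mx^{im}$, every coset
of $\langle x\rangle$ in $C$ contains an $m$-th root of $x$. Thus $x$, and hence
each of its $|G|/|C|$ conjugates, has at least $|C|/\ell$ such roots. This gives
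$|G|/\ell$ distinct elements, each having a power of order $\ell$.
\end{proof}

\section{Applications to matrices}
\label{matrices}

From now on $d\geq2$, and $\Gamma$ is one of $\SL(d,\Z)$, $\GL(d,\Z)$ and (for
even $d$) $\Sp(d,\Z)$. We write $\chi(A)$ for the characteristic polynomial of $A$.

\subsection{The choice of primes}
Dirichlet's theorem says that every invertible residue class contains
infinitely many primes. Fix a prime $\ell>d^2$ with $\ell\equiv1\pmod d$. The
group $(\Z/\ell^2\Z)^\times$ is cyclic of order $\ell(\ell-1)$, so it has an
element $b$ of order $d\ell$. Since $\ell$ is prime to $2d$, the set
\[
\mathcal P=\{p\text{ prime}:\ p\equiv b\pmod{\ell^2},\quad p\equiv1\pmod{2d}\}
\]
is infinite. Each $p\in\mathcal P$ has order $d$ modulo $\ell$, and
$\ell^2\nmid p^d-1$. From the formula
$|\GL(e,p)|=p^{e(e-1)/2}(p-1)(p^2-1)\cdots(p^e-1)$ we read off that
\begin{equation}
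\tag{$*$}\label{orders}
\ell\nmid|\GL(e,p)|\text{ for }e<d,\qquad
\ell\text{ divides }|\GL(d,p)|\text{ exactly once.}
\end{equation}

\subsection{Reduction modulo $p$}
For $p\in\mathcal P$ let $\Gamma_p$ be the image of $\Gamma$ in $\PGL(d,p)$. We
divide by the scalars only so that $\GL(d,\Z)$ needs no separate treatment.
Recall (see \cite{taylor}) that $\SL(d,p)$ is generated by the elementary
matrices $I+E_{ij}$, $i\neq j$, that $\Sp(d,p)$ is generated by the transvections
$x\mapsto x+\langle x,v\rangle v$, and that both groups are perfect when $p\geq5$,
as is the case for $p\in\mathcal P$. The following is standard.

\begin{lemma}
\label{crt}
The group $\Gamma_p$ is the image of $\SL(d,p)$ in the linear cases and of
$\Sp(d,p)$ in the symplectic case; in particular it is perfect. For distinct
$p_1,\dots,p_r\in\mathcal P$, the map
$\Gamma\to\Gamma_{p_1}\times\dots\times\Gamma_{p_r}$ is onto.
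\end{lemma}

\begin{proof}
As $p\equiv1\pmod{2d}$, the element $-1$ is a $d$-th power in $\F_p$, so a
matrix of determinant $-1$ is a scalar multiple of one of determinant $1$.
Hence $\Gamma_p$ lies in the stated image. Each generator listed above is the
reduction of a matrix $I+D\in\Gamma$ with $D^2=0$. If $t$ is $1$ modulo $p_i$ and
$0$ modulo the other $p_j$, then $(I+D)^t=I+tD$ reduces to that generator modulo
$p_i$ and to $I$ modulo the others. Both assertions follow.
\end{proof}

We can now prove the two observations of the Introduction.

\begin{theorem}
\label{many}
For $p\in\mathcal P$, at least $|\Gamma_p|/\ell$ elements of $\Gamma_p$ are
$\ell$-singular.
\end{theorem}

\begin{proof}
The group $\Gamma_p$ is transitive on the lines of $\F_p^d$, and their number
$(p^d-1)/(p-1)$ is a multiple of $\ell$. So $\ell$ divides $|\Gamma_p|$, and by
\eqref{orders} it does so only once. Apply Lemma \ref{count}.
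\end{proof}

\begin{theorem}
\label{criterion}
If $A\in\Gamma$ has $\ell$-singular image in $\Gamma_p$ for some
$p\in\mathcal P$, then $\chi(A^k)$ is irreducible over $\Q$ for every $k\geq1$.
\end{theorem}

\begin{proof}
First let $\ell\nmid k$, so that $A^k$ is $\ell$-singular in $\GL(d,p)$. The
stabilizer of a subspace of $\F_p^d$ of dimension $e$, $0<e<d$, has order
\[
p^{e(d-e)}\,|\GL(e,p)|\,|\GL(d-e,p)|,
\]
which is prime to $\ell$ by \eqref{orders}. By Lagrange's theorem $A^k$ preserves
no such subspace. So $\chi(A^k)$ is irreducible modulo $p$, and hence over $\Q$.

Now let $k$ be arbitrary. Since $\chi(A)$ is irreducible, its Galois group
permutes the $k$-th powers of its roots transitively. So if $\chi(A^k)$ is
reducible, then $\alpha^k=\beta^k$ for two distinct roots $\alpha,\beta$ of
$\chi(A)$. The root of unity $\alpha/\beta$ has degree at most $d(d-1)<\ell-1$
over $\Q$, so its order $j$ is prime to $\ell$. But $\chi(A^j)$ has the repeated
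root $\alpha^j=\beta^j$, which contradicts the first paragraph.
\end{proof}

\section{Random products of matrices}
\label{products}

We use Rivin's model. Let $X$ be a finite, connected, non-bipartite undirected
graph, with loops and multiple edges allowed, and with vertex set $V$. Label
each $v\in V$ by an element $t_v$ of a given group, in such a way that the labels
generate the group. They need not be distinct or closed under inversion. A
\emph{random product of length $N$} is
\[
w_N=t_{v_1}t_{v_2}\cdots t_{v_N},
\]
where $v_1,\dots,v_N$ are the vertices of a walk chosen uniformly among all walks
with $N-1$ edges. The complete graph with a loop at each vertex yields all
words in a given finite generating set. Taking a vertex for each generator and
each formal inverse, and deleting the edges between inverse letters, yields
the reduced words.\footnote{The hypotheses on $X$ are implicit in
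\cite{rivin06} and explicit in \cite{rivin08}. They cannot simply be dropped. If
$s$ and a unipotent $u$ generate $\SL(2,\Z)$, and $X$ is one edge with ends
labeled $s$ and $s^{-1}u$, then all products of even length are unipotent.}

Rivin proves the next lemma by Fourier analysis on the group. We deduce it
from the Perron--Frobenius theorem, in the following form: if $B$ is the
adjacency matrix of a finite, strongly connected directed graph of period $1$,
then $B^N(y,z)\sim\lambda^N R(y)L(z)$ as $N\to\infty$, where $\lambda>0$, $R$ is a
positive vector, and $L$ is the unique positive left eigenvector of $B$ with
sum $1$.

\begin{lemma}
\label{walk}
In a finite perfect group $Q$, the distribution of $w_N$ tends to the uniform
distribution.
\end{lemma}

\begin{proof}
Form a directed graph $Y$ on $V\times Q$, with an arrow $(u,q)\to(v,qt_v)$ for
each edge from $u$ to $v$. Suppose that a function $c$ on $V\times Q$ agrees on
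any two vertices with a common successor. Then $c(u,q)=c(u',q)$ whenever $u$ and
$u'$ have a common neighbor. Any two vertices of $X$ are joined by a walk with
an even number of edges, so $c(u,q)=c(q)$ depends on $q$ alone.

Apply this first to the function recording the connected component in $Y$,
directions being ignored. We get $c(qt_v)=c(q)$ for all $q$ and $v$, so $Y$ is
connected. Each vertex of $Y$ has as many incoming as outgoing arrows, so $Y$ has
an Euler circuit and is strongly connected.

Next let $h$ be the period of $Y$, so that some $c:V\times Q\to\Z/h\Z$
increases by $1$ along every arrow. Now $c(qt_v)=c(q)+1$ for all $q$ and $v$, so
$q\mapsto c(q)-c(1)$ is a homomorphism of $Q$ onto $\Z/h\Z$. As $Q$ is perfect,
$h=1$.

The number of walks with $w_N=q$ is therefore
\[
\sum_{u,v}B^{N-1}\bigl((u,t_u),(v,q)\bigr)\sim
\lambda^{N-1}\sum_uR(u,t_u)\sum_vL(v,q).
\]
Left translations by $Q$ are automorphisms of $Y$, so they preserve $L$. Hence
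the right side does not depend on $q$.
\end{proof}

\begin{corollary}
\label{sieve}
Let $\delta>0$, and for infinitely many $p\in\mathcal P$ let
$\Omega_p\subseteq\Gamma_p$ satisfy $|\Omega_p|\geq\delta|\Gamma_p|$. With
probability tending to $1$ as $N\to\infty$, a random product $w_N\in\Gamma$
reduces into $\Omega_p$ for at least one of these $p$.
\end{corollary}

\begin{proof}
Fix $r$ of the primes. By Lemmas \ref{crt} and \ref{walk}, $w_N$ becomes uniformly
distributed in $\Gamma_{p_1}\times\dots\times\Gamma_{p_r}$. So the probability of
missing every $\Omega_p$ has upper limit at most $(1-\delta)^r$, and $r$ is
arbitrary.
\end{proof}

\begin{theorem}
\label{main}
Let $w_N$ be a random product in $\SL(d,\Z)$, $\GL(d,\Z)$ or $\Sp(d,\Z)$. With
probability tending to $1$ as $N\to\infty$, all the polynomials $\chi(w_N^k)$,
$k\geq1$, are irreducible over $\Q$.
\end{theorem}

\begin{proof}
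Let $\Omega_p$ be the set of $\ell$-singular elements of $\Gamma_p$. By Theorem
\ref{many}, Corollary \ref{sieve} applies with $\delta=1/\ell$, and Theorem
\ref{criterion} gives the conclusion.
\end{proof}

\section{The Galois group}
\label{strong}

We need three classical facts (see \cite{lang}). First, Dedekind's theorem: if
a monic $f\in\Z[x]$ is, modulo $p$, a product of distinct irreducibles of degrees
$d_1,\dots,d_j$, then its Galois group contains a permutation with these cycle
lengths. We call $(d_1,\dots,d_j)$ the \emph{type} of $f$ modulo $p$. Second, for
fixed $e$ the number of monic irreducibles of degree $e$ over $\F_p$ is
asymptotic to $p^e/e$ as $p\to\infty$. Third, a transitive subgroup of $S_d$
containing a $(d-1)$-cycle and a transposition is $S_d$: it is doubly
transitive, and so contains all transpositions.

\begin{theorem}
\label{galois}
Let $w_N$ be a random product in $\SL(d,\Z)$ or $\GL(d,\Z)$. With probability
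tending to $1$, the Galois group of $\chi(w_N)$ is $S_d$.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives transitivity, which settles $d=2$. For $d\geq3$ it is
enough to produce an $e$-cycle for each $e$ with $2\leq e<d$. Multiplying a
matrix by a nonzero scalar does not change the type of its characteristic
polynomial. So, by Corollary \ref{sieve}, we need only show that the type
$(e,1,\dots,1)$ occurs in a proportion of $\SL(d,p)$ that is bounded away from
$0$ for large $p$.

Put $s=d-e$. There are $(p-1)^{s-1}$ tuples $(a_1,\dots,a_s)$ in $\F_p^\times$
with a given nonzero product, and for each $i<j$ at most $2(p-1)^{s-2}$ of them
have $a_i=a_j$. Hence, for some $c>0$ and all large $p$, there are at least
$cp^{e}p^{s-1}=cp^{d-1}$ monic polynomials of type $(e,1,\dots,1)$ with constant
term $(-1)^d$. The companion matrix $M$ of each lies in $\SL(d,p)$ and commutes
only with the $p^d$ elements of $\F_p[M]$. So $M$ has at least
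$|\GL(d,p)|/p^d=(p-1)|\SL(d,p)|/p^d$ conjugates under $\GL(d,p)$, and the
proportion in question is at least $c(1-1/p)$.
\end{proof}

\section{The mapping class group}
\label{mcg}

Let $\Sigma$ be a closed orientable surface of genus $g\geq1$; for $g=1$ read
``Anosov'' for ``pseudo-Anosov''. The action on $H_1(\Sigma,\Z)$ maps the mapping
class group onto $\Sp(2g,\Z)$. By the Nielsen--Thurston classification, a
mapping class which is not pseudo-Anosov has a positive power fixing the
isotopy class of an essential simple closed curve. For both facts see
\cite[Theorems 6.4 and 13.2]{farbmargalit}.

\begin{theorem}
\label{pa}
A random product of length $N$ in the mapping class group of $\Sigma$ is
pseudo-Anosov with probability tending to $1$ as $N\to\infty$.
\end{theorem}

\begin{proof}
Suppose that $f^k$ fixes an essential simple closed curve $\gamma$. If $\gamma$ is
nonseparating, its class spans an $f^k$-invariant line in $H_1(\Sigma,\Q)$. If
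$\gamma$ separates, then $f^{2k}$ preserves each side, and the homology of one
side is an invariant subspace of dimension $2g'$ with $0<g'<g$. In either case a
power of $f$ acts on homology with reducible characteristic polynomial. By
Theorem \ref{main}, the probability of this tends to $0$.
\end{proof}

\begin{remark}
Rivin's formulation is that $\chi(w_N)$ satisfies the conditions of Casson and
Bleiler \cite{cassonbleiler}: it is irreducible, not cyclotomic, and not a
polynomial in $x^k$ with $k>1$. This too is contained in Theorem \ref{main}, since
the failure of either of the last two conditions gives a power of $w_N$ with a
repeated eigenvalue.
\end{remark}

\section{Free group automorphisms}
\label{free}

Let $F_d$ be free of rank $d\geq2$. An automorphism of $F_d$ is \emph{strongly
irreducible} (or irreducible with irreducible powers) when none of its positive
powers preserves the conjugacy class of a nontrivial proper free factor. Such
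an automorphism is in particular irreducible.

\begin{theorem}
\label{iwip}
A random product of length $N$ in $\Aut(F_d)$ is strongly irreducible with
probability tending to $1$ as $N\to\infty$.
\end{theorem}

\begin{proof}
Abelianization maps $\Aut(F_d)$ onto $\GL(d,\Z)$. A free factor of rank $e$,
$0<e<d$, spans a subspace of dimension $e$ in $H_1(F_d,\Q)$, and conjugate factors
span the same subspace. So if $\phi^k$ preserves the conjugacy class of such a
factor, its matrix has reducible characteristic polynomial. Apply Theorem
\ref{main}.
\end{proof}

\appendix
\section{Galois groups of polynomials with a prescribed coefficient}

Fix integers $d\geq2$, $0\leq k<d$ and $a$, with $(k,a)\neq(0,0)$. (In the excluded
case every polynomial considered below would be divisible by $x$.)

\begin{theorem}
\label{restricted}
Choose $f$ uniformly among the monic integer polynomials of degree $d$ whose
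coefficient of $x^k$ is $a$ and whose other coefficients lie in $[-N,N]$. The
Galois group of $f$ is $S_d$ with probability tending to $1$ as $N\to\infty$.
\end{theorem}

Rivin's idea is to average over the substitutions $x\mapsto\alpha x+\beta$ and to
apply Weil's estimate. If one averages over all of $\PGL(2,p)$, the standard
second moment bound for incidences of points and hyperplanes is enough.

\begin{lemma}
\label{types}
Let $p>\max(d,|a|)$ be prime. The proportion of polynomials of a given type
among all monic polynomials of degree $d$ over $\F_p$, and the proportion among
those whose coefficient of $x^k$ is $a$, differ by at most $d/\sqrt p+2/p$.
\end{lemma}

\begin{proof}
Let $W$ be the space of forms $\sum_{i=0}^d a_ix^iy^{d-i}$ over $\F_p$, and let $H$
be the hyperplane $a_k=a\,a_d$. Let $S\subset W$ be the set of nonzero squarefree
forms whose irreducible factors have the given degrees. It is invariant under
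scalars and under the substitution action of $\GL(2,p)$. Write $\sigma$ and
$\sigma_H$ for the proportions of $W$ and of $H$ that lie in $S$. Forms with $a_d=0$
make up $1/p$ of both $W$ and $H$, and the others can be scaled to have $a_d=1$. So
it suffices to show that $|\sigma_H-\sigma|\leq d/\sqrt p$.

Let $H_1,\dots,H_M$ be the distinct images of $H$ under $\PGL(2,p)$. The stabilizer
of $H$ permutes the points $(s:t)\in\mathbb P^1(\overline{\F}_p)$ for which
$(sx+ty)^d$ satisfies the equation of $H$, that is,
\[
\binom dk s^kt^{d-k}=as^d.
\]
There are at most $d$ such points. There are also at least two: for $k>0$ we
have $(0:1)$ and a point with $s=1$, and for $k=0$ we have the $d$ roots of
$t^d=a$. An element of the stabilizer is determined by the images of two of
these points and of a third point chosen in $\mathbb P^1(\F_p)$. So the stabilizer
has order at most $d^2(p+1)$, and $M\geq p(p-1)/d^2$.

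Give $W$ the uniform probability measure. Distinct hyperplanes meet in
codimension two, so the functions $u_i=\mathbf 1_{H_i}-1/p$ are orthogonal, with
$\|u_i\|^2=(p-1)/p^2$. Since $S$ is invariant,
$\langle\mathbf 1_S,u_i\rangle=(\sigma_H-\sigma)/p$ for every $i$. Bessel's
inequality gives $M(\sigma_H-\sigma)^2/(p-1)\leq1$, so
$(\sigma_H-\sigma)^2\leq d^2/p$.
\end{proof}

\subsection{Proof of Theorem \ref{restricted}}
Fix a type. By the count of irreducibles recalled in Section \ref{strong}, its
proportion among all monic polynomials of degree $d$ over $\F_p$ has a positive
limit as $p\to\infty$. By Lemma \ref{types}, its proportion among those with the
prescribed coefficient is at least some $\delta>0$ for all large $p$. Fix $r$ such
primes. As $N\to\infty$ the free coefficients of $f$ become uniformly distributed
modulo their product, so the probability that the type occurs modulo none of
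them has upper limit at most $(1-\delta)^r$. Since $r$ is arbitrary, Dedekind's
theorem shows that with probability tending to $1$ the Galois group contains
every cycle type, and is therefore $S_d$. \qed

\end{document}
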